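\documentclass[reqno,11pt,a4paper]{amsart}
\usepackage{amsmath,amssymb,amsthm,mathrsfs}
\usepackage[margin=1in]{geometry}
\usepackage{enumitem}
\usepackage{hyperref}
\setlist[enumerate,1]{leftmargin=1.1cm,label=(\roman*),ref=(\roman*)}
\setlist[itemize,1]{leftmargin=1cm}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\ft}{\mathbf{t}}
\newcommand{\fs}{\mathbf{s}}
\newcommand{\fc}{\mathbf{c}}
\newcommand{\fr}{\mathbf{r}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\cT}{\mathcal{T}}
\newcommand{\cR}{\mathcal{R}}
\newcommand{\cI}{\mathcal{I}}
\newcommand{\cK}{\mathcal{K}}
\newcommand{\cG}{\mathcal{G}}
\newcommand{\sD}{\mathscr{D}}
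\newcommand{\bB}{\mathbb{B}}
\newcommand{\bT}{\mathbb{T}}
\newcommand{\bN}{\mathbb{N}}
\newcommand{\bP}{\mathbb{P}}
\newcommand{\bE}{\mathbb{E}}
\newcommand{\PDIP}{\mathtt{PDIP}\big(\tfrac12,\tfrac12\big)}
\newcommand{\cadlag}{c\`adl\`ag}

\begin{document}

\title[$k$-tree evolutions from finite Aldous chains]{The Aldous diffusion:\\
continuum $k$-tree evolutions from consistent finite chains}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Forman, Pal, Rizzolo and Winkel constructed the Aldous diffusion from a projective system of stationary Markov processes on $k$-trees, whose masses follow Wright--Fisher diffusions with some negative parameters. We give a short proof of their theorem. A counting identity shows that the label-swapping Aldous chains on $n$ leaves, run at rate $n(2n-3)$, are restrictions of one another. In their projective limit, the $k$-tree evolutions are read off as limiting leaf frequencies. No theory of interval-partition-valued diffusions is needed.
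\end{abstract}

\maketitle

\section{Introduction}

Take a rooted binary tree with $n$ labeled leaves, detach a uniformly chosen leaf, and graft it onto a uniformly chosen edge of what remains. Repeating this step gives the Aldous chain \cite{Aldous00}, which preserves the uniform distribution. Aldous \cite{AldousProblem} noticed that the proportions of leaves around finitely many branch points behave, for large $n$, like a Wright--Fisher diffusion with mutation parameters $\pm\frac12$. He asked for an evolution of the Brownian continuum random tree (BCRT) that contains all of these diffusions. Forman, Pal, Rizzolo and Winkel \cite{ADI} built one from a projective system of evolving $k$-trees. This paper gives a simpler proof of their main theorem.

We first recall the stationary states. Let $\cT$ be a BCRT with mass measure $\mu$. Given $\cT$, let $\Sigma_1,\Sigma_2,\ldots$ be independent leaves with law $\mu$. For $k\ge2$, the root and $\Sigma_1,\ldots,\Sigma_k$ span a binary tree. Let $\cR_k^\circ$ be the part of it spanned by the root and the $k-1$ branch points. The \emph{Brownian reduced $k$-tree} $\cT_k$ consists of the following data.
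\begin{itemize}
 \item The \emph{shape} $\ft_k$ is the combinatorial tree spanned by the root and $\Sigma_1,\ldots,\Sigma_k$, with leaves labeled by $[k]=\{1,\ldots,k\}$. Its internal edges correspond to the branches of $\cR_k^\circ$.
 \item For $i\in[k]$, the \emph{top mass} $X_i$ is the mass of the component of $\cT\setminus\cR_k^\circ$ in which $\Sigma_i$ lies.
 \item For each internal edge $E$, an \emph{interval partition} $\beta_E$ lists the masses of the components attached inside the branch $E$, from the far end of the branch towards the root. Its total mass is written $\|\beta_E\|$.
\end{itemize}
Forgetting leaf $k+1$ is a map $\pi_k$ with $\pi_k(\cT_{k+1})=\cT_k$. A further map $S$ reconstructs $\cT$ from the sequence $(\cT_k,k\ge2)$. Both are recalled in Section~\ref{sec:prelim}. The following is \cite[Theorem 1]{ADI}.

\begin{theorem}\label{thm:main}
There is a system $(\cT^u,u\ge0)=((\cT_k^u,k\ge2),u\ge0)$ with the following properties.
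\begin{enumerate}
 \item\label{main:markov} Each $(\cT_k^u,u\ge0)$ is a time-homogeneous Markov process with values in the $k$-trees.
 \item\label{main:cons} $\pi_k(\cT_{k+1}^u)=\cT_k^u$ for all $u\ge0$ and $k\ge2$.
 \item\label{main:stat} The law of the family $(\cT_k,k\ge2)$ of Brownian reduced trees is stationary for $(\cT^u,u\ge0)$.
 \item\label{main:WF} Fix $k$. Let $W^u$ be the vector of the $k$ top masses and the $k-1$ partition masses of $\cT_k^u$, and let $\tau$ be the first time at which one of them is $0$. The shape of $\cT_k^u$ is constant for $u<\tau$. The process $(W^{u/4},0\le u<4\tau)$ is a Wright--Fisher diffusion killed when a coordinate vanishes, with parameter $-\frac12$ for each top mass and $\frac12$ for each partition mass.
 \item\label{main:CRT} In stationarity, $(S(\cT^u),u\ge0)$ is a stationary process of rooted metric measure trees, each distributed as the BCRT.
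\end{enumerate}
\end{theorem}

The proof starts from Theorem~\ref{thm:chains}: with a suitable rule for the labels, the finite chains can be run simultaneously for all $n$, each being the restriction of the next. At any fixed time they then describe an infinite sample from a BCRT. Theorem~\ref{thm:limit} turns this sample into $k$-trees, at all times at once, and gives \ref{main:cons}, \ref{main:stat} and \ref{main:CRT}. Properties \ref{main:markov} and \ref{main:WF} are Theorems~\ref{thm:markov} and~\ref{thm:WF}.

\subsection{Related work}

The proof in \cite{ADI}, and its expanded form in the memoir \cite{Memoir}, take place in the continuum. They assemble each $k$-tree evolution from three kinds of interval partition evolutions \cite{IPdiff,Emigration}, which rest on local time estimates for stable L\'evy processes \cite{LocalTimes}. They then establish pseudo-stationarity, prove consistency through marked trees, exclude an early accumulation of resampling times, and change time to fix the total mass. None of these steps occurs here. Beyond textbook probability, we use only the standard facts about the BCRT and Wright--Fisher diffusions in Propositions~\ref{prop:CRT} and~\ref{prop:WF}.

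Two ideas of the same authors are essential to us. First, the label-swapping chain comes from \cite{Proj}, where it is studied for fixed $n$. Our Corollary~\ref{cor:uniform} and Proposition~\ref{prop:discrete} are versions of results in that paper, which we prove afresh. Second, the memoir \cite{Memoir} embeds the stationary Aldous chains in the diffusion, after the diffusion has been constructed. Our contribution is to reverse that order: we couple the chains directly, and deduce Theorem~\ref{thm:main} from the coupling.

The coupling rests on a commutation relation between down- and up-moves. Such relations are a standard tool \cite{BO,Fulman,FRL}, and that theory covers the unlabeled Aldous chain, as noted in \cite{FT}. L\"ohr, Mytnik and Winter \cite{LMW} used sampled shapes to construct a limit of the chain on trees without a metric. We obtain a pathwise statement by the intertwining argument of Rogers and Pitman \cite{RP}. The overall plan follows the particle construction of the Fleming--Viot process by Donnelly and Kurtz \cite{DK}; see also \cite{Trims}, where consistency over least labels yields a different continuum tree dynamics. The union bound over jump times in Section~\ref{sec:limit} is familiar from the study of exceptional times \cite{BHPS}.

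The longer route gives more than Theorem~\ref{thm:main} asserts. In particular, \cite{ADI} obtains, for fixed $k$, a strong Markov process from every non-degenerate initial state. We do not reprove those additional results. We use the same swapping and resampling rules, but we neither need nor prove that the two constructions agree in law.

\subsection{Structure of the paper}

Section~\ref{sec:prelim} fixes notation and lists the results that we quote. Section~\ref{sec:def} defines the processes, states four theorems about them, and deduces Theorem~\ref{thm:main}. The finite chains are coupled in Section~\ref{sec:chains}, and the other three theorems are proved in Section~\ref{sec:fixed}. The appendices contain a general lemma on limits of Markov processes and the proof of an estimate on diversities.

\section{Preliminaries on trees and Wright--Fisher diffusions}\label{sec:prelim}

For finite non-empty $A\subset\bN$, let $\bB_A$ be the set of rooted binary trees with leaves labeled by $A$ and root of degree one. We identify an edge with its \emph{clade}, the set of labels above it. There are $2\#A-1$ edges, including $A$ and the singletons. The edges that are not singletons are \emph{internal}. We speak of the parent and the sibling of an edge, and its \emph{uncle} is the sibling of its parent. The restriction of $\ft$ to the labels in $C$ is written $\ft\cap C$.

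For $j\notin A$, each tree in $\bB_{A\cup\{j\}}$ arises in exactly one way by inserting a leaf $j$ on an edge of a tree in $\bB_A$. Hence a uniform tree remains uniform when a given leaf is deleted, or when a new leaf is inserted on a uniform edge \cite{Remy}.

Let $\cK$ be the space of compact subsets of $[0,1]$ that contain $0$. It is compact under the Hausdorff metric $d_H$. The \emph{gaps} of $F\in\cK$ are the components of $[0,\max F]\setminus F$. An \emph{interval partition} $\beta$ is the set of gaps of a Lebesgue-null $F\in\cK$. We identify $\beta$ with $F$ and set $\|\beta\|=\max F$. For any $F\in\cK$, let $N_F(x,t)$ count the gaps longer than $x$ whose right endpoint is at most $t$. Let $\cI$ be the set of interval partitions for which the \emph{diversity}
\[
 \sD_\beta(t)=\lim_{x\downarrow0}\sqrt{\pi x}\,N_\beta(x,t)
\]
exists and is finite for all $t\ge0$. The metric on $\cI$ used in \cite{ADI} is finer than $d_H$, but has the same Borel sets \cite{Metrics}.

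A \emph{$k$-tree} consists of a shape in $\bB_{[k]}$, top masses $x_i\ge0$ for $i\in[k]$, and partitions $\beta_E\in\cI$ for the internal edges $E$. All our $k$-trees have total mass $1$, and $\bT_k$ is the set of them. For two $k$-trees of the same shape, let $d$ be the largest of the distances $|x_i-x_i'|$ and $d_H(\beta_E,\beta_E')$. For different shapes, let $d=1$. Allowing arbitrary elements of $\cK$ on the edges embeds $\bT_k$ in a compact metric space $\widehat\bT_k$.

The projection $\pi_k\colon\bT_{k+1}\to\bT_k$ deletes leaf $k+1$ from the shape. If its sibling is a leaf $i$, the new top mass of $i$ is $x_i+x_{k+1}+\|\beta_{\{i,k+1\}}\|$. If its sibling is an internal edge $E$, the new partition on $E$ is the concatenation of $\beta_E$, an interval of length $x_{k+1}$, and $\beta_{E\cup\{k+1\}}$. This map is continuous.

To turn a $k$-tree $T$ into a metric measure tree $S_k(T)$, give each internal edge $E$ the length $\sD_{\beta_E}(1)$. For each $(a,b)\in\beta_E$, put mass $b-a$ at distance $\sD_{\beta_E}(b)$ from the far end of $E$. Put each top mass at the adjacent branch point. Then $S((T_k,k\ge2))$ is the rooted Gromov--Hausdorff--Prokhorov limit of $S_k(T_k)$, or the one-point tree if there is no limit.

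We write $\PDIP$ for the law of the partition of $[0,1]$ into the excursion intervals of a Brownian bridge. We fix the scale of distances in the BCRT so that the constant of proportionality between lengths and diversities is $1$.

\begin{proposition}[\cite{CRT3,PW09} and {\cite[Section 3.3]{PW15}}]\label{prop:CRT}
The BCRT is a.s.\ compact and binary, and $\mu$ is diffuse, has full support and is carried by the leaves. Moreover:
\begin{enumerate}
 \item\label{CRT:shape} The shape $\ft_k$ is uniform on $\bB_{[k]}$.
 \item\label{CRT:mass} Given $\ft_k$, the $2k-1$ masses $X_i$ and $\|\beta_E\|$ have the $\mathtt{Dirichlet}(\frac12,\ldots,\frac12)$ law. Given the shape and these masses, each $\beta_E/\|\beta_E\|$ has law $\PDIP$.
 \item\label{CRT:S} Almost surely, $S_k(\cT_k)$ is $\cR_k^\circ$ equipped with the projection of $\mu$, and so $S((\cT_k,k\ge2))=\cT$.
\end{enumerate}
\end{proposition}

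For real parameters $\theta_p$ with sum $\theta_+$, the \emph{Wright--Fisher diffusion} on the simplex has generator
\[
 \cG=\frac12\sum_{p,q}w_p(\delta_{pq}-w_q)\,\partial_p\partial_q+\frac12\sum_p(\theta_p-\theta_+w_p)\,\partial_p .
\]

\begin{proposition}[see \cite{Pal11,Pal13}]\label{prop:WF}
Let all $\theta_p\in\{-\frac12,\frac12\}$. From any interior point, the martingale problem for $\cG$, stopped when a coordinate first vanishes, has a unique continuous solution. Almost surely it is stopped at a finite time, and exactly one coordinate vanishes at that time.
\end{proposition}

Uniqueness holds because $\cG$ is smooth and non-degenerate in the interior. By It\^o's formula, the solution is a time change of $Y/\sum_pY_p$, where the $Y_p$ are independent squared Bessel processes of dimensions $2\theta_p$. Their hitting times of zero are finite and have no atoms, which gives the last assertion.

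\section{Definitions of the evolutions and statements of main results}\label{sec:def}

\subsection{Label swapping and consistent finite chains}

\begin{definition}[Swapping chain, after \cite{Proj}]\label{def:chain}
Let $\ft\in\bB_A$ with $\#A\ge2$, and let $i\in A$. Let $a$ and $b$ be the least labels in the sibling and in the uncle of $\{i\}$, with $b=0$ if there is no uncle. Put $j=\max\{i,a,b\}$. The \emph{down-move at $i$} deletes leaf $i$ and then, if $j\ne i$, renames leaf $j$ as $i$. The result lies in $\bB_{A\setminus\{j\}}$, and we say that $j$ is \emph{dropped}.

A \emph{step} is a down-move at a uniform leaf, followed by insertion of the dropped label on a uniform edge. The \emph{$n$-chain} is the \cadlag\ Markov chain on $\bB_{[n]}$ that starts from the uniform law and makes steps at the times of an independent Poisson process of rate $c_n=n(2n-3)$.
\end{definition}

When labels are ignored, a step is a step of the Aldous chain.

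\begin{theorem}\label{thm:chains}
Steps preserve the uniform law, so the $n$-chain is stationary. There are $n$-chains $(\ft_n^u,u\ge0)$, $n\ge2$, on one probability space such that $\ft_{n+1}^u\cap[n]=\ft_n^u$ for all $n$ and $u$.
\end{theorem}

From now on, $(\ft_n^u)$ denotes this coupled family.

\subsection{Blocks and $k$-tree evolutions}

\begin{definition}[Blocks]\label{def:blocks}
Fix $k\ge2$. Call a label \emph{low} if it is at most $k$, and \emph{high} otherwise. The \emph{blocks} of $\ft\in\bB_A$ are the maximal clades that contain at most one low label. They partition $A$.

Now let $A=[n]$ with $n\ge k$. The block that contains a low label $i$ is the \emph{top block} of $i$. For any other block, the low labels in its sibling form an internal edge $E$ of $\ft\cap[k]$, and we say that the block \emph{lies on} $E$. We order the blocks on $E$ by decreasing distance from the root. Giving each block $B$ the mass $\#B/n$ defines a $k$-tree $\rho_k(\ft)$ with shape $\ft\cap[k]$.
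\end{definition}

Comparing this with the definition of $\pi_k$ gives, for $n>k$,
\begin{equation}\label{eq:proj}
 \pi_k\circ\rho_{k+1}=\rho_k .
\end{equation}
Throughout the paper, \emph{limits in $n$ are taken along powers of two}.

\begin{theorem}\label{thm:limit}
Almost surely, the limit $\cT_k^u=\lim_n\rho_k(\ft_n^u)$ exists in $\bT_k$ for all $k\ge2$ and $u\ge0$, and it is \cadlag\ in $u$. Almost surely, for each $k$ and $H<\infty$,
\begin{equation}\label{eq:rate}
 \sup_{u\le H}d\big(\rho_k(\ft_n^u),\cT_k^u\big)\le 8n^{-1/3}\qquad\text{for all large }n.
\end{equation}
For each $u$, the pair $((\ft_n^u)_{n},(\cT_k^u)_{k})$ has the same law as the pair $((\ft_n)_{n},(\cT_k)_{k})$ sampled from the BCRT.
\end{theorem}

\begin{theorem}\label{thm:markov}
For each $k\ge2$, the process $(\cT_k^u,u\ge0)$ is Markov.
\end{theorem}

\begin{theorem}\label{thm:WF}
For each $k\ge2$, assertion \ref{main:WF} of Theorem~\ref{thm:main} holds for $(\cT_k^u,u\ge0)$, also conditionally given $\cT_k^0$.
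\end{theorem}

\begin{proof}[Proof of Theorem~\ref{thm:main} from Theorems~\ref{thm:chains}, \ref{thm:limit}, \ref{thm:markov} and \ref{thm:WF}]
Any finite set of the chains is a function of the largest one, so the chains are jointly stationary. Hence $(\cT^u,u\ge0)$ is stationary, and Theorem~\ref{thm:limit} identifies its marginal law. This gives \ref{main:stat}. Property \ref{main:CRT} then follows from Proposition~\ref{prop:CRT}\ref{CRT:S}. Property \ref{main:cons} follows from \eqref{eq:proj} and the continuity of $\pi_k$. Theorem~\ref{thm:markov} gives \ref{main:markov}, with time-homogeneity coming from stationarity. Theorem~\ref{thm:WF} gives \ref{main:WF}.
\end{proof}

\begin{remark}
The whole system $(\cT^u,u\ge0)$ is also Markov. Indeed, for $m\ge k$ and $s<u$ we have $\bE[f(\cT_k^u)\mid\cT_m^v,v\le s]=\bE[f(\cT_k^u)\mid\cT_m^s]$, and we may let $m\to\infty$. Non-stationary systems are obtained by weighting the probability measure with a density that is a function of $\cT_2^0$. Since every $\cT_k^0$ determines $\cT_2^0$, this preserves \ref{main:markov}, \ref{main:cons}, \ref{main:WF} and the transition kernels.
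\end{remark}

\section{Proof of consistency for the finite chains}\label{sec:chains}

We use matrices indexed by trees and acting on row vectors, so that products are read from left to right. Let $U_j(\fs,\ft)$ be $1$ if $\ft$ arises from $\fs$ by inserting a leaf $j$, and $0$ otherwise. Let $D_j(\ft,\fs)$ count the leaves of $\ft$ at which the down-move drops $j$ and produces $\fs$. A step has $c_n$ equally likely choices of a leaf and an edge, so the $n$-chain has generator
\[
 G_n=\sum_{j\le n}D_jU_j-c_nI .
\]
For distinct new labels $j$ and $m$ we have $U_jU_m=U_mU_j$, since both products indicate that the larger tree restricts to the smaller. The key identity is the following.

\begin{lemma}\label{lem:commute}
Let $\#A=n\ge2$, $j\in A$ and $m>\max A$. On the rows indexed by $\bB_A$,
\[
 U_mD_m=(4n-1)I\qquad\text{and}\qquad U_mD_j=D_jU_m .
\]
\end{lemma}

\begin{proof}
Fix $\ft\in\bB_A$. Insert $m$ on an edge $e$ of $\ft$, and then make the down-move at $i\in A\cup\{m\}$. As $m$ is the largest label, it is dropped exactly when $\{m\}$ is $\{i\}$, the sibling of $\{i\}$, or the uncle of $\{i\}$. The first case accounts for $2n-1$ pairs $(e,i)$. The other two say that $i\in A$ and that $e$ is $\{i\}$ or its parent in $\ft$, and they account for $2n$ pairs. Each of these $4n-1$ pairs leads back to $\ft$.

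Now fix $i\in A$, and let $e$ be one of the remaining $2n-3$ edges. Inserting $m$ on $e$ can change the sibling or the uncle of $\{i\}$ only by adding $m$ to it. So $a$, $b$ and the dropped label are the same as in $\ft$. The down-move at $i$ maps these $2n-3$ edges bijectively to the edges of the reduced tree. Inserting $m$ on $e$ before the move gives the same tree as inserting it on the image of $e$ afterwards. Summing over those $i$ that drop $j$ proves the second identity.
\end{proof}

\begin{corollary}\label{cor:uniform}
Apply the down-move at a uniform leaf to a uniform tree in $\bB_A$. Given that $j$ is dropped, the result is uniform on $\bB_{A\setminus\{j\}}$.
\end{corollary}

\begin{proof}
Let $\one_A$ be the row vector of ones on $\bB_A$. We must show that $\one_AD_j$ is a multiple of $\one_{A\setminus\{j\}}$. This is trivial for $\#A=2$. Suppose that it holds for $A$, and let $m>\max A$. Since $\one_{A\cup\{m\}}=\one_AU_m$, Lemma~\ref{lem:commute} gives $\one_{A\cup\{m\}}D_m=(4\#A-1)\one_A$. For $j\in A$ it gives $\one_{A\cup\{m\}}D_j=\one_AD_jU_m$, which is a multiple of $\one_{A\setminus\{j\}}U_m=\one_{(A\cup\{m\})\setminus\{j\}}$.
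\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:chains}]
By Corollary~\ref{cor:uniform}, a step preserves the uniform law $\nu_n$ on $\bB_{[n]}$. Since $c_{n+1}-c_n=4n-1$, Lemma~\ref{lem:commute} yields
\[
 U_{n+1}G_{n+1}=\sum_{j\le n}D_jU_jU_{n+1}+(4n-1-c_{n+1})U_{n+1}=G_nU_{n+1}.
\]
Let $P_n^u=e^{uG_n}$, and let $\Lambda=U_{n+1}/(2n-1)$, a stochastic matrix from $\bB_{[n]}$ to $\bB_{[n+1]}$. Then $\Lambda P_{n+1}^u=P_n^u\Lambda$ and $\nu_n\Lambda=\nu_{n+1}$. For $\fs\in\bB_{[n]}$, let $J_\fs$ and $J_\fs'$ be the diagonal indicator matrices of $\{\fs\}$ and of $\{\ft\in\bB_{[n+1]}\colon\ft\cap[n]=\fs\}$. Then $\Lambda J_\fs'=J_\fs\Lambda$. Moving $\Lambda$ through the product from left to right, we get
\[
 \nu_{n+1}J_{\fs_0}'P_{n+1}^{u_1}J_{\fs_1}'\cdots P_{n+1}^{u_r}J_{\fs_r}'
 =\nu_nJ_{\fs_0}P_n^{u_1}J_{\fs_1}\cdots P_n^{u_r}J_{\fs_r}\Lambda .
\]
Summing the entries shows that the restriction of the $(n+1)$-chain to $[n]$ has the finite-dimensional distributions of the $n$-chain. So the laws of the chains form a projective family on their Skorokhod spaces. These spaces are Polish, and Kolmogorov's extension theorem provides the coupling.
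\end{proof}

\section{Proofs of results for fixed $k$}\label{sec:fixed}

\subsection{Convergence at all times}\label{sec:limit}

The $n$-chain visits only $O(n^2)$ trees per unit time, and each is uniform. An estimate for one uniform tree therefore holds at all times, provided that its failure probability is small enough. We need two such estimates.

\begin{lemma}\label{lem:sample}
For the trees $\ft_n$ and $\cT_k$ sampled from the BCRT:
\begin{enumerate}
 \item\label{sample:rate} $\bP\big(d(\rho_k(\ft_n),\cT_k)>\frac12n^{-1/3}\big)=O(n^{-4})$. In particular, $\rho_k(\ft_n)\to\cT_k$ a.s.
 \item\label{sample:tail} Every tail event of the sequence $(\rho_k(\ft_n))_n$ is a.s.\ equal to an event in $\sigma(\cT_k)$.
\end{enumerate}
\end{lemma}

\begin{proof}
Since $\cT$ is binary, two labels are in the same block of $\ft_n$ exactly when their leaves are in the same component of $\cT\setminus\cR_k^\circ$, and the blocks are arranged as these components are. Given $\cT_k$, the leaves $\Sigma_m$, $m>k$, choose components independently, with probabilities equal to their masses.

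We may therefore realize $(\cT_k,(\rho_k(\ft_n))_n)$ as follows. Lay the top masses and the partitions of $\cT_k$ end to end on $[0,1]$. Let $V_m$, $m>k$, be independent uniform points of $[0,1]$, independent of $\cT_k$. Count the points $V_{k+1},\ldots,V_n$ in each interval, add one for each top mass, and divide by $n$. In this realization,
\[
 d(\rho_k(\ft_n),\cT_k)\le\frac1n+\sup_{0\le s\le t\le1}\Big|\frac1n\#\{k<m\le n\colon s<V_m\le t\}-(t-s)\Big| .
\]
By the Dvoretzky--Kiefer--Wolfowitz inequality, the probability in \ref{sample:rate} is $O(\exp(-cn^{1/3}))$ for some $c>0$. A tail event is invariant under finite permutations of the $V_m$. By the Hewitt--Savage law, its conditional probability given $\cT_k$ is $0$ or $1$. This proves \ref{sample:tail}.
\end{proof}

The second estimate ensures that our limits have diversities. For $\beta\in\cI$, put
\[
 R(\beta)=\sup_{x>0,\ t\ge0}x^{1/3}\Big|N_\beta(x,t)-\frac{\sD_\beta(t)}{\sqrt{\pi x}}\Big| .
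\]
Scaling $\beta$ by a factor $c$ multiplies $R(\beta)$ by $c^{1/3}$.

\begin{lemma}\label{lem:div}
\begin{enumerate}
 \item\label{div:moments} If $\beta$ has law $\PDIP$, then $R(\beta)$ has finite moments of all orders.
 \item\label{div:closed} Let $F\in\cK$. Suppose that for every large power of two $n$ there is $\gamma_n\in\cI$ with $d_H(F,\gamma_n)\le9n^{-1/3}$ and $R(\gamma_n)\le n^{1/100}$. Then $F\in\cI$.
\end{enumerate}
\end{lemma}

This lemma involves no dynamics. It is proved in Appendix~\ref{app:div}.

\begin{proof}[Proof of Theorem~\ref{thm:limit}]
It suffices to treat one $k$ and one $H$. Let $n\ge2k$ be a power of two. Call $\ft\in\bB_{[n]}$ \emph{good} if there is a $k$-tree $T$, called a witness, such that
\begin{itemize}
 \item $T$ is within distance $n^{-1/3}$ of both $\rho_k(\ft)$ and $\rho_k(\ft\cap[n/2])$, and
 \item every partition $\beta$ of $T$ has $R(\beta)\le n^{1/100}$.
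\end{itemize}
By Lemmas~\ref{lem:sample}\ref{sample:rate} and~\ref{lem:div}\ref{div:moments}, Proposition~\ref{prop:CRT}\ref{CRT:mass} and Markov's inequality, $\cT_k$ is a witness for $\ft_n$ with probability $1-O(n^{-4})$. So a uniform tree is bad with probability $O(n^{-4})$. The $n$-chain makes on average $c_nH$ steps in $[0,H]$, and after each step its state is uniform and independent of the Poisson clock. Hence
\[
 \bP(\ft_n^u\text{ is bad for some }u\le H)\le(1+c_nH)\,O(n^{-4})=O(n^{-2}).
\]
By the Borel--Cantelli lemma, a.s.\ for all large $n$, the tree $\ft_n^u$ is good for every $u\le H$.

It follows that $d(\rho_k(\ft_{n/2}^u),\rho_k(\ft_n^u))\le2n^{-1/3}$ for such $n$ and $u$. Summing a geometric series gives a limit $\cT_k^u\in\widehat\bT_k$ that satisfies \eqref{eq:rate}. It is \cadlag, being a locally uniform limit of \cadlag\ paths. A witness for $\ft_n^u$ is within $9n^{-1/3}$ of $\cT_k^u$, so Lemma~\ref{lem:div}\ref{div:closed} shows that $\cT_k^u\in\bT_k$. The same argument applies to left limits.

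For fixed $u$, both $(\ft_n^u)_n$ and $(\ft_n)_n$ are sequences of uniform trees that are consistent under restriction, so they have the same law. By Lemma~\ref{lem:sample}\ref{sample:rate}, the $k$-trees are obtained from the two sequences by the same limit. This proves the last assertion.
\end{proof}

\subsection{Markov property}\label{sec:markov}

The \emph{skeleton} of a tree is the collection of its blocks and of its clades with at least two low labels. It is a binary tree whose leaves are the blocks. A tree is specified by its skeleton together with an arbitrary binary tree on each block. The \emph{outline} is what remains of the skeleton when we record, for each block, only its size and its low label, if any. For $\ft\in\bB_{[n]}$, the outline carries the same information as $\rho_k(\ft)$.

\begin{lemma}\label{lem:down}
Consider the down-move at a leaf $i$ of $\ft\in\bB_{[n]}$, $n>k$, with $a,b,j$ as in Definition~\ref{def:chain}. Let $B$ be the block that contains $i$.
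\begin{enumerate}[label=\textup{(D\arabic*)},ref=\textup{(D\arabic*)}]
 \item\label{D1} If $\#B\ge2$, then $j$ is high, and the move is the down-move at $i$ of the subtree on $B$. The block $B$ becomes $B\setminus\{j\}$, and the other blocks are unchanged.
\end{enumerate}
If $B=\{i\}$, then the skeleton determines $j$, and the new blocks are the other old blocks, with $j$ renamed as $i$. There are three cases.
\begin{enumerate}[label=\textup{(D\arabic*)},ref=\textup{(D\arabic*)},start=2]
 \item\label{D2} If $i>k$, then $j$ is high. The only change in the outline is that $B$ disappears.
 \item\label{D3} If $i\le k<b$, then $j=b$ is high. The first block on the parent edge of $\{i\}$ in $\ft\cap[k]$ becomes the top block of $i$.
 \item\label{D4} If $i,b\le k$, then no block lies on that edge, and $j$ is a low label determined by $i$ and $\ft\cap[k]$.
\end{enumerate}
In cases \ref{D1}--\ref{D3}, the shape $\ft\cap[k]$ is unchanged.
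\end{lemma}

\begin{proof}
Let $\#B\ge2$. Then $i,a\in B$, so $\max\{i,a\}$ is high. If the uncle of $\{i\}$ is not inside $B$, it is the sibling of $B$, which contains a low label by maximality of $B$. In that case $b<\max\{i,a\}$, and replacing $b$ by $0$ does not affect $j$. This proves \ref{D1}.

Let $B=\{i\}$. The parent $P$ of $\{i\}$ has at least two low labels. So $a$ is low, and the sibling and the uncle belong to the skeleton, which therefore determines $j$. If $b$ is high, the uncle has no low label, so it is a block. If also $i$ is low, then $P$ is the smallest clade containing $P\cap[k]$, and the uncle is the first block on that edge. If $i,b\le k$, then $P$ is the only clade whose low labels are $P\cap[k]$, so no block lies on that edge.

It remains to identify the new blocks. The renaming adds a low label to a block only in case \ref{D3}, and then to a block that had none. So every remaining block still has at most one low label. The clade $P$ merges with the sibling of $\{i\}$. Let $C\ne P$ be a clade with at least two low labels. If $i\notin C$, its number of low labels does not decrease, because $i\le j$. If $i\in C$, then $C$ contains $i,a,b$ and loses only the largest of them. Either that label is high, or the other two are low. So $C$ keeps at least two low labels, and the blocks are as claimed.
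\end{proof}

\begin{proposition}\label{prop:discrete}
For $n>k$, the process $(\rho_k(\ft_n^u),u\ge0)$ is Markov.
\end{proposition}

\begin{proof}
Let $\lambda_\fc$ be the uniform law on the trees with skeleton $\fc$. Under $\lambda_\fc$, the subtrees on the blocks are independent and uniform. We claim that each half of a step has the following property.
\begin{itemize}
 \item[$(*)$] It takes $\lambda_\fc$ to a mixture of laws $\lambda_{\fc'}$, and the law of the outline of $\fc'$ depends only on the outline of $\fc$.
\end{itemize}

The down-move selects a block $B$ with probability $\#B/n$. If $\#B\ge2$, then by \ref{D1} and Corollary~\ref{cor:uniform}, the subtree on $B\setminus\{j\}$ is uniform given $j$, and the other subtrees are untouched. If $\#B=1$, the other subtrees undergo a renaming determined by $\fc$ and $B$. In both cases, Lemma~\ref{lem:down} determines the new outline from the old outline and the position of $B$ in it. So $(*)$ holds.

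Next, insert the missing label $j$. The outline shows whether $j$ is low, and if so, which label it is. Each clade with at least two low labels is chosen with probability $1/(2n-3)$, and then $\{j\}$ is a new block. An edge within a block $B$ is chosen with probability $(2\#B-1)/(2n-3)$, and then the subtree on $B\cup\{j\}$ is uniform. This set is a block unless it has two low labels. In that case it splits according to the skeleton of this uniform subtree. Given that skeleton, the subtrees on the pieces are independent and uniform, and the law of its outline depends only on $\#B$ and the two low labels. All other blocks are unaffected. So $(*)$ holds again, and hence it holds for a full step.

The initial uniform law is a mixture of the $\lambda_\fc$. Suppose that, given the outlines up to step $r$, the law of the current tree is such a mixture. All skeletons in it have the current outline. By $(*)$, the conditional law of the next outline depends only on the current one, and conditioning also on the next outline again leaves such a mixture. By induction, the outlines form a time-homogeneous Markov chain. Running it with an independent Poisson clock preserves the Markov property.
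\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:markov}]
Apply Lemma~\ref{lem:markovlimit} of Appendix~\ref{app:markov} to $Z_n^u=\rho_k(\ft_n^u)$ and $Z^u=\cT_k^u$ in $\widehat\bT_k$. Its hypotheses hold by Proposition~\ref{prop:discrete}, Theorem~\ref{thm:limit} and Lemma~\ref{lem:sample}\ref{sample:tail}.
\end{proof}

\subsection{Wright--Fisher diffusions}\label{sec:WF}

Index the $2k-1$ masses of a $k$-tree by the edges $p$ of its shape. Put $\theta_p=-\frac12$ for leaf edges and $\theta_p=\frac12$ for internal edges. For $\ft\in\bB_{[n]}$, write the masses of $\rho_k(\ft)$ as $M_p/n$.

The edges of $\ft$ split into corresponding parts. For $p=\{i\}$, the part is the subtree on the top block of $i$. For an internal edge $p=E$, it is the path in $\ft$ that corresponds to $E$, together with the subtrees on the blocks that lie on $E$. Regarding the far end of this path as an extra leaf $*$ makes the part a binary tree $\fr_E$ with $M_E+1$ leaves. In both cases, part $p$ has $2M_p+2\theta_p$ edges.

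Suppose that every top block has at least two leaves. Then only \ref{D1} and \ref{D2} can occur. So a step keeps the shape and moves at most one leaf between parts. For $p\ne q$,
\begin{equation}\label{eq:rates}
 (M_p,M_q)\to(M_p-1,M_q+1)\quad\text{at rate}\quad M_p(2M_q+2\theta_q).
\end{equation}
These are the rates observed by Aldous \cite{AldousProblem}.

\begin{proof}[Proof of Theorem~\ref{thm:WF}]
We condition on the initial shape. Let $W_n^u$ be the mass vector of $\rho_k(\ft_n^u)$. All coordinates of $W^0$ are a.s.\ positive. Put
\[
 \zeta=\inf\Big\{u>0\colon\min_pW^{u-}(p)=0\Big\},\qquad
 \sigma_n=\inf\Big\{u\ge0\colon\min_pW_n^u(p)\le n^{-1/4}\Big\}.
\]
We identify the process up to time $\zeta$, and then show that $\zeta=\tau$.

\smallskip
\emph{Step 1: continuity.} Suppose that all coordinates of $W^{u-}$ are positive. By \eqref{eq:rate}, for large $n$ every top block of $\ft_n^{u-}$ has at least two leaves. So the shape does not change at time $u$, and $W_n$ jumps by at most $1/n$ in each coordinate. Thus $W^u=W^{u-}$.

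It follows that on $[0,\zeta)$ the shape is constant, and $W$ is continuous and positive. If $\zeta<\infty$, then $W^{\zeta-}$ has a zero coordinate, since otherwise $W$ would be bounded away from zero in a neighborhood of $\zeta$. As $8n^{-1/3}<n^{-1/4}$ for large $n$, \eqref{eq:rate} now shows that a.s.\ $\sigma_n\to\zeta$, with $\sigma_n<\zeta$ for large $n$ if $\zeta<\infty$. Define the continuous process $\widetilde W^u=W^u$ for $u<\zeta$ and $\widetilde W^u=W^{\zeta-}$ for $u\ge\zeta$. Then $W_n^{u\wedge\sigma_n}\to\widetilde W^u$ for all $u$, a.s.

\smallskip
\emph{Step 2: the generator.} Let $f$ be smooth, and let $e_p$ denote the unit vectors. By \eqref{eq:rates},
\[
 f(W_n^{u\wedge\sigma_n})-\int_0^{u\wedge\sigma_n}\cG_nf(W_n^v)\,dv
\]
is a martingale in the filtration of the $n$-chain, where
\begin{align*}
 \cG_nf(w)&=\sum_{p,q}nw_p(2nw_q+2\theta_q)\Big(f\Big(w+\frac{e_q-e_p}{n}\Big)-f(w)\Big)\\
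 &=\sum_{p,q}\Big(2\theta_qw_p(\partial_q-\partial_p)f(w)+w_pw_q(\partial_q-\partial_p)^2f(w)\Big)+O(1/n)
 =4\cG f(w)+O(1/n).
\end{align*}
The terms of order $n$ in this Taylor expansion cancel by antisymmetry, and the error is uniform in $w$. Test the martingale property against continuous functions of $\rho_k(\ft_n^0)$ and of finitely many past values of $W_n^{\,\cdot\,\wedge\sigma_n}$. By bounded convergence, $f(\widetilde W^u)-\int_0^{u\wedge\zeta}4\cG f(\widetilde W^v)\,dv$ is a martingale in the filtration generated by $\cT_k^0$ and $\widetilde W$. By Proposition~\ref{prop:WF}, given $\cT_k^0$, the process $(\widetilde W^{u/4},u\ge0)$ is the stopped Wright--Fisher diffusion. In particular, a.s.\ $\zeta<\infty$ and exactly one coordinate of $W^{\zeta-}$ is zero.

\smallskip
\emph{Step 3: if $\|\beta_E^{\zeta-}\|>0$, then a.s.\ $\beta_E^{\zeta-}$ has no leftmost interval.} Here $\beta_E^u$ denotes the partition on the edge $E$ of $\cT_k^u$. Consider the tree $\fr_E$ in the $n$-chain, ignoring all labels except $*$. At time $0$, given $(M_p)_p$, it is distributed as a uniform tree with $M_E+1$ leaves. Up to time $\sigma_n$, each step chooses a losing part and a gaining part, possibly equal, with probabilities that depend only on $(M_p)_p$. If $\fr_E$ loses, a uniform leaf other than $*$ is deleted. If it gains, a leaf is inserted on a uniform edge. Both operations preserve uniformity, and $\sigma_n$ is determined by the counts. Hence at time $\sigma_n$, given $M_E$, the tree $\fr_E$ is still uniform.

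So given $M_E=m$, the normalized partition on $E$ has the same law at time $\sigma_n$ as at time $0$. By Proposition~\ref{prop:CRT}\ref{CRT:mass} and the proof of Lemma~\ref{lem:sample}, this law is obtained by counting $m$ uniform points in the intervals of a $\PDIP$. At time $\sigma_n$ we have $M_E\ge n^{3/4}-1$ unless $\sigma_n=0$. Thus these normalized partitions converge in law to $\PDIP$. On the event $\{\|\beta_E^{\zeta-}\|>0\}$ they also converge a.s.\ to $\beta_E^{\zeta-}/\|\beta_E^{\zeta-}\|$, by \eqref{eq:rate} and Step 1. The law of this limit, restricted to that event, is therefore bounded above by the measure $\PDIP$. The zeros of a Brownian bridge accumulate at $0$, which proves the claim.

\smallskip
\emph{Step 4: $W$ does not jump at $\zeta$.} If the zero coordinate of $W^{\zeta-}$ is a partition mass, then all top masses are positive, and the argument of Step 1 applies. Otherwise, all partition masses are positive. Then for large $n$ every internal edge carries a block of $\ft_n^{\zeta-}$, so a jump of the $n$-chain at time $\zeta$ cannot be of type \ref{D4}. A step of type \ref{D1}, \ref{D2} or \ref{D3} changes each $M_p$ by at most one plus the size of the first block on some edge. By Step 3, each set $\beta_E^{\zeta-}\in\cK$ meets $(0,\delta)$ for every $\delta>0$. By \eqref{eq:rate}, the first blocks therefore have size $o(n)$.

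In both cases $W^\zeta=W^{\zeta-}$, and this vector has a zero coordinate. Hence $\tau=\zeta$, and Steps 1 and 2 prove the theorem.
\end{proof}

\appendix

\section{Limits of Markov processes}\label{app:markov}

A limit of Markov processes need not be Markov, because the approximating states may carry information that disappears in the limit. The tail condition below excludes this.

\begin{lemma}\label{lem:markovlimit}
Let $(Z_n^u,u\ge0)$ be a sequence of Markov processes on one probability space, with values in a compact metric space. Suppose that, for each $u$, we have $Z_n^u\to Z^u$ a.s., and every tail event of $(Z_n^u)_n$ is a.s.\ equal to an event in $\sigma(Z^u)$. Then $(Z^u,u\ge0)$ is Markov.
\end{lemma}

\begin{proof}
Fix $s<u$ and a continuous function $f$. The variables $\xi_n=\bE[f(Z_n^u)\mid Z_n^s]$ are uniformly bounded, so a subsequence converges weakly in $L^2$ to some $\xi$. For each $m$, the subspace $L^2(\sigma(Z_n^s,n\ge m))$ is weakly closed, so it contains $\xi$. Thus $\xi$ is a.s.\ equal to a tail variable, and hence to a function of $Z^s$.

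Let $s_1,\ldots,s_r\le s$, and let $g$ be continuous. The Markov property of $Z_n$ gives
\[
 \bE\big[g(Z_n^{s_1},\ldots,Z_n^{s_r})f(Z_n^u)\big]=\bE\big[g(Z_n^{s_1},\ldots,Z_n^{s_r})\,\xi_n\big].
\]
The factors involving $f$ and $g$ converge strongly in $L^2$. So the same identity holds with $Z$ and $\xi$ in place of $Z_n$ and $\xi_n$. Therefore $\bE[f(Z^u)\mid Z^v,v\le s]=\xi$, which is a function of $Z^s$.
\end{proof}

\section{Proof of Lemma~\ref{lem:div}}\label{app:div}

\begin{proof}[Proof of \ref{div:moments}]
We use standard excursion theory \cite[Chapter XII]{RY}. Let $\gamma$ be the zero set in $[0,1]$ of a Brownian motion, and let $g=\max\gamma$. Then $\gamma=g\beta$, where $\beta$ has law $\PDIP$ and is independent of $g$. Since $R(\gamma)=g^{1/3}R(\beta)$, it suffices to show that $R(\gamma)$ has all moments.

Represent an excursion of length $\ell$ at local time $s$ by the point $(s,(\pi\ell)^{-1/2})$. With the local time $(L_t)$ suitably normalized, these points form a unit rate Poisson process on the quadrant. Let $\Pi(s,y)$ count its points in $[0,s]\times[0,y)$. Doob's inequality, applied in each variable, and the moments of the Poisson law give
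\[
 \Big\|\sup_{s\le a,\ y\le b}|\Pi(s,y)-sy|\Big\|_{L^r}\le C_r\sqrt{ab}\qquad\text{for }a,b\ge1,\ r\ge2 .
\]
Multiplying by $(ab)^{-2/3}$ and summing over $a,b\in\{1,2,4,\ldots\}$, we see that
\[
 Y=\sup_{s,y\ge0}\frac{|\Pi(s,y)-sy|}{(1+s)^{2/3}(1+y)^{2/3}}
\]
has all moments.

Put $s=L_{t\wedge1}$ and $y=(\pi x)^{-1/2}$. Then $N_\gamma(x,t)$ differs from $\Pi(s,y)$ by at most one. In particular, $\sD_\gamma(t)=s$. For $x\le1$ we have $x^{1/3}(1+y)^{2/3}\le2$. For $x>1$ we have $N_\gamma(x,t)=0$ and $x^{1/3}sy\le L_1$. Hence $R(\gamma)\le(1+2Y)(1+L_1)$. As $L_1$ is the modulus of a normal variable, this bound has all moments.
\end{proof}

\begin{proof}[Proof of \ref{div:closed}]
Write $\gamma=\gamma_n$, $R=n^{1/100}$ and $\epsilon=9n^{-1/3}$. Taking $x=1$ in the definition of $R(\gamma)$ gives $\sD_\gamma\le\sqrt\pi R$. Hence $N_\gamma(x,1)\le2Rx^{-1/2}$ for $x\le1$. The set $F$ lies in the $\epsilon$-neighborhood of the null set $\gamma$, so
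\[
 \mathrm{Leb}(F)\le2\epsilon+\int_0^{2\epsilon}N_\gamma(x,1)\,dx=O(R\sqrt\epsilon)\longrightarrow0 .
\]
Thus $F$ is an interval partition.

If $(a,b)$ is a gap of $F$ longer than $2\epsilon$, then $(a+\epsilon,b-\epsilon)$ lies in a gap of $\gamma$ whose endpoints are within $\epsilon$ of $a$ and $b$. Distinct gaps give distinct gaps, in the same order. If the original gaps end by $t$, then so do their images, except possibly the last one. The same holds with $F$ and $\gamma$ exchanged. So for $x>2\epsilon$,
\[
 N_\gamma(x+2\epsilon,t)-1\le N_F(x,t)\le N_\gamma(x-2\epsilon,t)+1 .
\]
For large $n$ and $x\in[\frac12n^{-1/6},n^{-1/6}]$, this and the bound $R(\gamma)\le R$ give, uniformly in $x$ and $t$,
\[
 \big|\sqrt{\pi x}\,N_F(x,t)-\sD_{\gamma_n}(t)\big|=O\big(Rx^{1/6}+R\epsilon/x+\sqrt x\big)=O(n^{-1/100}).
\]
The ranges of $x$ for $n$ and $2n$ overlap, so $|\sD_{\gamma_{2n}}(t)-\sD_{\gamma_n}(t)|=O(n^{-1/100})$. Hence $\sD_{\gamma_n}(t)$ converges along powers of two. These ranges cover all small $x>0$, so $\sqrt{\pi x}\,N_F(x,t)$ converges to the same finite limit as $x\downarrow0$. Thus $F\in\cI$.
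\end{proof}

\end{document}
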